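\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\DeclareMathOperator{\tr}{tr}
\newcommand{\av}[1]{\langle #1\rangle}

\title{{\bf The price of a R\'enyi thermodynamics:\\ an inverse-square law for spin chains}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine by how much R\'enyi's entropy of order $\alpha>1$ misses the Helmholtz relation $S=\ln Z+\beta\av{H}$ in a quantum spin chain of $N$ sites. Without restrictions on the state, the least defect is $\frac12\ln N+O(1)$. For states having a matrix product purification of bond dimension $D$ it is extensive, and at least of order $N/D^2$. This holds for every translation-invariant finite-range chain with nonzero specific heat. The cause is a hidden energy counter that a nearly optimal state must carry. The bound is attained by Ising-type chains, where the least defect is of order $N/D^2+\ln N$. For arbitrary chains we construct states whose defect per site is $O(D^{-\gamma})$, with $\gamma\to2$ at high temperature. The variational R\'enyi free energy therefore always converges to the Gibbs one at a power-law rate, and never faster than $D^{-2}$.

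\noindent PACS: 05.30.-d, 05.70.-a, 03.67.Mn
\end{abstract}

\section{Introduction}

R\'enyi's entropies $S_\alpha$ \cite{renyi} form an additive, one-parameter extension of Shannon's entropy. In many-body physics they have a practical advantage: $S_2$ can be evaluated efficiently for a matrix product state, whereas the von Neumann entropy is usually out of reach.

Jaynes' MaxEnt \cite{jaynes} obtains equilibrium by maximizing an entropy at given mean energy. With the Boltzmann--Gibbs (BG) entropy, the maximum obeys the Helmholtz relation
\begin{equation}\label{helm}
S=\ln Z+\beta\av{H}.
\end{equation}
Plastino, Rocca and Pennini \cite{prp} argued that (\ref{helm}) is lost for $S_\alpha$, so that no R\'enyi thermodynamics exists. They used a relation between the Lagrange multipliers (see also \cite{bash}) that leads to $S_\alpha=\ln Z$. Oikonomou and Bagci \cite{ob} objected that this $Z$ already contains the mean energy. Other work recovers BG results at leading order: for the ideal gas in a suitable limit \cite{pb}, for sources with a cost constraint \cite{bl}, and for chains with a Gaussian density of states \cite{gccb}. References \cite{gccb,lgc} turn R\'enyi's MaxEnt into an algorithm, minimizing the R\'enyi free energy over purified matrix product states of bond dimension $D$. They observe numerically that the results improve with $D$. We know of no earlier bound, upper or lower, on the rate of this improvement.

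Here we quantify the failure of (\ref{helm}). Our main result is that, for $\alpha>1$, every state $\rho$ of bond dimension $D$ obeys
\begin{equation}\label{main}
S_\alpha(\rho)\le \ln Z+\beta\tr\rho H-\left\lfloor \frac{N}{CD^2}\right\rfloor ,
\end{equation}
where $Z$ is the ordinary Gibbs partition function, and that the power $D^{-2}$ cannot be improved. Thus the negative conclusion of \cite{prp} fails for unrestricted states, but holds, by an extensive amount, at every finite bond dimension.

Section 2 sets up the problem and compares it with the BG one. Section 3 treats unrestricted states. Section 4 exhibits the hidden counter and proves (\ref{main}). Section 5 solves Ising-type models, Section 6 gives upper bounds for all chains, and Section 7 collects the conclusions. Two auxiliary estimates are proved in the appendices.

\section{Conventional MaxEnt Treatments}

\subsection{R\'enyi's MaxEnt on a chain}

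Each site has dimension $d$. For an interval $I$ let $H_I=\sum_{j,j+1\in I}h_{j,j+1}$, where the $h_{j,j+1}$ are translates of one Hermitian operator $h$ with $\|h\|\le J$. Finite-range interactions take this form after grouping sites. Write $H_N=H_{[1,N]}$ and $Z_N(x)=\tr e^{-xH_N}$. Cutting a bond changes $\ln Z_N(x)$ by at most $|x|J$. Hence $p(x)=\lim N^{-1}\ln Z_N(x)$ exists and
\begin{equation}\label{press}
|\ln Z_N(x)-Np(x)|\le |x|J .
\end{equation}
The function $p$ is real analytic \cite{araki}. We fix $\beta>0$, put $u=-p'(\beta)$, and assume throughout that the specific heat does not vanish:
\[
\sigma^2=p''(\beta)>0 .
\]
The letters $C,c$ denote positive constants depending only on $h$, $\beta$ and $\alpha$. The operator norm is $\|\cdot\|$ and the Hilbert--Schmidt norm is $\|\cdot\|_2$.

Let $S_\alpha(\rho)=(1-\alpha)^{-1}\ln\tr\rho^\alpha$ and $S_\infty(\rho)=-\ln\|\rho\|$. We take $1<\alpha\le\infty$ and put $r=\alpha/(\alpha-1)$, with $r=1$ for $\alpha=\infty$. (For $\alpha<1$ the maximal entropy rate is known to ignore the constraint \cite{bl}.) The \emph{Helmholtz defect} of a state is
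\begin{equation}
\Delta_\alpha(\rho)=\ln Z_N(\beta)+\beta\tr\rho H_N-S_\alpha(\rho).
\end{equation}
Minimizing it is R\'enyi's MaxEnt with multiplier $\beta$, and $\Delta_\alpha/\beta$ is the excess of the R\'enyi free energy over the Gibbs one. Since $S_\alpha\le S_1$, we have $\Delta_\alpha\ge0$. Adding a Hermitian operator $O$ to $\beta H_N$ changes $\Delta_\alpha$ by at most $2\|O\|$. We shall often use H\"older's inequality in the form
\begin{equation}\label{holder}
\tr\rho X\le\left(e^{-S_\alpha(\rho)}\tr X^r\right)^{1/r},\qquad X\ge0 .
\end{equation}

A state has \emph{bond dimension at most $D$} if it has a purification, with an ancilla of arbitrary finite dimension at each site, whose Schmidt rank across every cut is at most $D$ \cite{vgc}. Translation invariance is not required. An example is $MM^\dagger/\|M\|_2^2$, when $M$ has operator Schmidt rank at most $D$ across every cut. Let $\Delta_\alpha(N,D)$ be the infimum of the defect over these states. The maximally mixed state gives $\Delta_\alpha(N,1)\le2\beta JN$. Tensor products show that $\Delta_\alpha(N,D)+2\beta J$ is subadditive in $N$. The defect per site therefore exists, and for every $L$
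\begin{equation}\label{sub}
\delta_\alpha(D)=\lim_{N\to\infty}\frac{\Delta_\alpha(N,D)}{N}\le\frac{\Delta_\alpha(L,D)+2\beta J}{L}.
\end{equation}

\subsection{Comparison with the Boltzmann--Gibbs MaxEnt}

For $\alpha=1$ the defect vanishes at the Gibbs state. If the $h_{j,j+1}$ commute, that state has bond dimension at most $d^2$, so $\delta_1(d^2)=0$. For a general chain, $e^{-\beta H_L/2}$ can be approximated to relative Hilbert--Schmidt error $L^{-2}$ with bond dimension $L^{o(1)}$ \cite{kaa}. Fannes' inequality then bounds the defect by a constant, and (\ref{sub}) shows that $\delta_1(D)$ decays faster than any power of $D$. The obstruction (\ref{main}) thus has no BG counterpart.

\subsection{Energy fluctuations in the Gibbs state}

From now on $\av{\cdot}$ and ${\rm P}$ refer to the Gibbs state of a finite chain. We use two known facts \cite{araki,bcp}.

\medskip\noindent(F1) For adjacent intervals $I,I'$ and complex $|z|\le R$, the operator
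\[
\Gamma(z)=e^{-zH_{I\cup I'}}e^{z(H_I+H_{I'})}
\]
and its inverse have norm at most $G$. For $1\le k\le|I|,|I'|$, $\Gamma(z)$ is within $G^k/k!$ of the same operator built from the $k$ sites on each side of the junction. Here $G\ge1$ is a nondecreasing function of $RJ$.

\medskip\noindent(F2) If $A$ and $B$ have norm at most one and lie on opposite sides of a gap of $g$ sites, then $|\av{AB}-\av{A}\av{B}|\le\epsilon(g)$, where $\epsilon(g)\to0$ independently of the chain length.

\medskip
By (F1) with $z=\beta/2$, the operator $e^{-\beta H_{I\cup I'}}$ lies between $G^{-2}$ and $G^{2}$ times $e^{-\beta(H_I+H_{I'})}$. Take an interval $I$ of $\ell$ sites inside any chain, and let $X=(H_I-\ell u)/\sqrt\ell$. Cutting at both ends of $I$ and using (\ref{press}), we get
\[
\left|\ln\av{e^{\theta X}}-\tfrac12\sigma^2\theta^2\right|\le C+C|\theta|^3/\sqrt\ell,\qquad|\theta|\le\sqrt\ell .
\]
The choice $\theta=\pm1$ bounds the fourth moment of $X$. A large fixed $\theta$ gives $\av{e^{\pm\theta X}}\ge2e^\theta$ for large $\ell$. Cauchy--Schwarz, with the bound on $\av{e^{\pm2\theta X}}$, then gives ${\rm P}(\pm X>1)\ge c$. Hence there are constants $K>1$, $c_0>0$ and $\ell_0$ such that
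\begin{equation}\label{spread}
\av{X^4}\le C\quad(\ell\ge1),\qquad {\rm P}(1<\pm X\le K)\ge c_0\quad(\ell\ge\ell_0).
\end{equation}
We also need the fact that no unit window carries much weight:
\begin{equation}\label{anti}
\sup_E\,{\rm P}(E\le H_N\le E+1)\le C/\sqrt N .
\end{equation}
Up to logarithms this follows from the Berry--Esseen bound of \cite{be}. Appendix A gives a proof without them.

\section{R\'enyi's MaxEnt without restrictions}

Let $\rho$ be any state, $U=\tr\rho H_N$, and $X=(U+1-H_N)_+$. Then $\tr\rho X\ge1$, so (\ref{holder}) gives $S_\alpha\le\ln\tr X^r$. Counting levels in unit windows with (\ref{anti}),
\[
\tr X^r\le\frac{CZ_N(\beta)}{\sqrt N}\sum_{k\ge1}k^re^{\beta(U+2-k)}\le\frac{CZ_N(\beta)e^{\beta U}}{\sqrt N}.
\]
Thus $\Delta_\alpha(\rho)\ge\frac12\ln N-C$. Conversely, by (\ref{spread}) some window $[E,E+1)$ has Gibbs weight at least $c/\sqrt N$. It contains at least $cZ_N(\beta)e^{\beta E}/\sqrt N$ levels, and their uniform mixture has defect at most $\frac12\ln N+C$.

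\begin{theorem}\label{t1}
The minimum of $\Delta_\alpha$ over all states is $\frac12\ln N+O(1)$.
\end{theorem}

So (\ref{helm}) does hold per site for R\'enyi's maximum. The trouble lies in the correlations needed to come near that maximum.

\section{The Hidden Energy Counter}

Let $\rho$ have bond dimension at most $D$, with purification $\Psi$. We show that the bonds of $\Psi$ must keep a record of the accumulated energy. A bond can store only $D$ values, while the thermal energy of $L$ sites spreads over about $\sqrt L$ of them.

\subsection{Blocks}

For $L\le N$, divide the chain into $n=\lfloor N/L\rfloor$ blocks $I_1,\dots,I_n$ of lengths between $L$ and $2L$. Define commuting integer-valued observables and related numbers by
\[
e_b=\lfloor\beta H_{I_b}/r\rfloor,\qquad{\cal E}=\sum_be_b,\qquad\bar e=\tr\rho\,{\cal E},\qquad\zeta_b=\tr_{I_b}e^{-re_b}.
\]
Since $\|r{\cal E}-\beta H_N\|\le n(r+\beta J)$, the quantity
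\[
\tilde\Delta=\sum_b\ln\zeta_b+r\bar e-S_\alpha(\rho)
\]
differs from $\Delta_\alpha(\rho)$ by at most $Cn$. By (\ref{anti}), the eigenspace $e_b=v$ of block $b$ has dimension at most
\begin{equation}\label{dim}
\eta\,\zeta_b\,e^{rv},\qquad\eta=C/\sqrt L .
\end{equation}
Inequality (\ref{holder}) with $X=e^{-{\cal E}}$ gives
\begin{equation}\label{mgf}
\ln\tr\rho\,e^{-{\cal E}}+\bar e\le\tilde\Delta/r .
\end{equation}
A small defect therefore forbids the usual downward fluctuations of the energy.

\subsection{The counter}

Let ${\cal H}_b$ be the space of block $b$ with its ancillas. Let ${\cal M}_b$ be the support of the reduced state of $\Psi$ on the blocks to the right of $b$, with ${\cal M}_0=\mathbb C\Psi$ and ${\cal M}_n=\mathbb C$. Then $\dim{\cal M}_b\le D$. The inclusions $W_b:{\cal M}_{b-1}\to{\cal H}_b\otimes{\cal M}_b$ are isometries, and $\Psi=W_n\cdots W_1$ is the usual canonical form. Define positive definite operators $V_b$ on ${\cal M}_b$ by
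\[
V_n=1,\qquad V_{b-1}=W_b^\dagger\,(e^{-e_b}\otimes V_b)\,W_b .
\]
Then $V_0=\tr\rho\,e^{-{\cal E}}$, and $(e^{-e_b/2}\otimes V_b^{1/2})W_bV_{b-1}^{-1/2}$ is again an isometry. The \emph{counter} is
\[
g_b=\lfloor\ln V_b\rfloor .
\]
It takes at most $D$ integer values, $g_n=0$, and $g_0$ is a number. Because $e^{g_b}\le V_b\le e^{g_b+1}$,
\begin{equation}\label{tilt}
\left\|(e^{-e_b/2}\otimes e^{g_b/2})\,W_b\,e^{-g_{b-1}/2}\right\|\le e^{1/2}.
\end{equation}

We sort $W_b$ by the counting error $e_b-g_b+g_{b-1}$. The part in which this error equals $m\in\mathbb Z$ is
\[
W_b^{m}=\int_0^{2\pi}\frac{d\varphi}{2\pi}\,e^{-im\varphi}\,e^{i\varphi(e_b-g_b)}\,W_b\,e^{i\varphi g_{b-1}} .
\]
This average does not increase the norm. Applied to the operator in (\ref{tilt}), it yields $e^{-m/2}W_b^m$. Consequently
\begin{equation}\label{wm}
\|W_b^m\|\le w(m)=\min\{1,e^{(m+1)/2}\}.
\end{equation}
For ${\bf m}=(m_1,\dots,m_n)$ put $\Psi_{\bf m}=W_n^{m_n}\cdots W_1^{m_1}$ and $s({\bf m})=\sum_bm_b$. Then $\Psi=\sum_{\bf m}\Psi_{\bf m}$, a finite sum, and $\|\Psi_{\bf m}\|\le\prod_bw(m_b)$.

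\subsection{Thermodynamic consequence}

Fix ${\bf m}$ and insert the spectral projectors of $g_1,\dots,g_{n-1}$ into $\Psi_{\bf m}$. Each of the at most $D^n$ resulting terms is a joint eigenvector of the $e_b$, with eigenvalues $m_b+g_b-g_{b-1}$. These add up to $s({\bf m})-g_0$.

Let $\Pi_{\bf m}$ project the physical chain onto the sum of these joint eigenspaces, so that $\Pi_{\bf m}\Psi_{\bf m}=\Psi_{\bf m}$. Put $y=g_0+\bar e$. On the range of $\Pi_{\bf m}$ we have ${\cal E}-\bar e=s({\bf m})-y$, and (\ref{mgf}) gives $y\le\tilde\Delta/r$. By (\ref{dim}),
\[
\tr\Pi_{\bf m}\le(\eta D)^n\,e^{r[s({\bf m})-g_0]}\prod_b\zeta_b .
\]
A second use of (\ref{holder}) gives
\begin{equation}\label{pim}
\|\Pi_{\bf m}\Psi\|^2=\tr\rho\,\Pi_{\bf m}\le(\eta D)^{n/r}\,e^{\tilde\Delta/r+s({\bf m})-y}.
\end{equation}
Now start from Jensen's inequality and insert (\ref{wm}) and (\ref{pim}):
\begin{align*}
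1&\le\av{\Psi|e^{-\frac34({\cal E}-\bar e)}|\Psi}
=\sum_{\bf m}e^{-\frac34[s({\bf m})-y]}\av{\Pi_{\bf m}\Psi|\Psi_{\bf m}}\\
&\le(\eta D)^{n/2r}\,e^{\tilde\Delta/2r+y/4}\Big(\sum_{m\in\mathbb Z}e^{-m/4}w(m)\Big)^n .
\end{align*}
The last sum equals $(1+e^{1/4})/(1-e^{-1/4})<11$. Using $y\le\tilde\Delta/r$ and taking logarithms, we find
\begin{equation}\label{key}
\tilde\Delta\ge\frac{2n}{3}\left[\ln\frac1{\eta D}-2r\ln11\right].
\end{equation}
Hence $\Delta_\alpha(\rho)\ge\frac{2n}3[\ln(\sqrt L/D)-C]$. Choose $L=C_0D^2$, with an integer constant $C_0$ so large that the bracket is at least $3/2$. Then $\Delta_\alpha(\rho)\ge n$. If $N<L$, we simply use $\Delta_\alpha\ge0$.

\begin{theorem}\label{t2}
There is a constant $C_0$ such that, for all $N$ and $D$,
\[
\Delta_\alpha(N,D)\ge\left\lfloor\frac N{C_0D^2}\right\rfloor,\qquad\delta_\alpha(D)\ge\frac1{C_0D^2}.
\]
\end{theorem}

This is (\ref{main}). It also covers the infinite uniform states used in \cite{gccb}, since the two open bonds of a segment can be absorbed into its end ancillas.

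\section{Ising-Type Models}

Call a chain \emph{of Ising type} if the $h_{j,j+1}$ commute and the eigenvalues of $h$ lie in an arithmetic progression. Examples are independent two-level systems, the Potts chain, and the Ising chain with a rational ratio of field to coupling. Here a counter can be built explicitly. The idea is that of codes with bounded running sum, whose capacity loss also follows an inverse-square law \cite{chien}.

Divide the chain into $n$ blocks as before, with $\ell_0\le L\le N$. Let $H'$ be $H_N$ without the bonds between blocks, and $Z'$ its partition function. Let $R_j$ be the sum of the terms of $H'$ within $[1,j]$, minus $ju$. In the Gibbs state of $H'$ the $R_j$ are jointly distributed random variables, and different blocks are independent.

Inside a block, (\ref{spread}) gives $\av{(R_{j'}-R_j)^4}\le C(j'-j)^2$. By the maximal inequality of \cite{moricz}, the largest displacement of $R$ in the block then has fourth moment at most $CL^2$. Choose $K_1$ so that this displacement exceeds $K_1\sqrt L$ with probability at most $c_0/2$. By (\ref{spread}) again, with probability at least $c_0/2$ the displacement stays below $K_1\sqrt L$ and the total increment over the block has a prescribed sign. In each block, prescribe the sign that points back towards zero. This shows that
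\[
|R_j|\le2K_1\sqrt L\quad\hbox{for all }j
\]
with probability at least $(c_0/2)^n$.

Within this range each $R_j$ has at most $C\sqrt L$ possible values. Restrict the event further to the most probable value of $R_N$, and let $\Pi$ be its projector. On the range of $\Pi$, $H'$ has a single value $E$, and
\[
\tr\Pi\ge Z'e^{\beta E}\,\frac{(c_0/2)^n}{C\sqrt L}.
\]
The state $\Pi/\tr\Pi$ has $S_\alpha=\ln\tr\Pi$. Restoring the missing bonds, its defect is at most $Cn+\frac12\ln L+C$.

For each value of $R_j$, the corresponding part of $\Pi$ is the product of an operator on $[1,j]$ and one on $[j,N]$. The bond dimension is therefore at most $Cd^2\sqrt L$, and we may take $L=\min\{N,\lfloor cD^2\rfloor\}$. If this is below $\ell_0$, the maximally mixed state suffices. Combining this with Theorems \ref{t1} and \ref{t2}, we obtain the following.

\begin{theorem}\label{t3}
For a chain of Ising type, $\Delta_\alpha(N,D)\le CN/D^2+\frac12\ln N+C$. Hence, for all large $N$ and all $D$,
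\[
c\left(\frac N{D^2}+\ln N\right)\le\Delta_\alpha(N,D)\le C\left(\frac N{D^2}+\ln N\right).
\]
In particular $c/D^2\le\delta_\alpha(D)\le C/D^2$.
\end{theorem}

\section{Arbitrary Chains}

In general the partial energies neither commute nor lie on a lattice. We build an approximate energy filter from complex-time evolutions. Filters made of time evolutions appear in \cite{bhc,rca}, where they serve to reduce the energy variance. R\'enyi's entropy requires more, because exponentially rare low energies can dominate $\tr\rho^\alpha$. We shall remove them through operator-norm bounds.

We work on one block of $L$ sites, with $L$ large, and write $H=H_L$ and $Z=Z_L(\beta)$. Put $T=\beta\ln L$ and $a=\pi/T$, and let $z=x+iy$ with $0\le x\le\beta$.

\subsection{Local gates}

The operators $A_j(z)=e^{-zH_{j+1}}e^{zH_j}$ satisfy $A_{L-1}\cdots A_1=e^{-zH}$. We truncate them to
\[
A_j^k(z)=e^{-zH_{[j+1-k,\,j+1]}}\,e^{zH_{[j+1-k,\,j]}},
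\]
with intervals cut off at site 1. Appendix B gives a number $\kappa$, depending only on $\beta J$ and tending to zero with it, such that for $k=\lceil\kappa\ln L\rceil$
\begin{align}
\|e^{zH_{j+1}}A_j^k(z)e^{-zH_j}\|&\le C^k&&\hbox{for all }y,\label{loc1}\\
\|e^{zH_{j+1}}A_j^k(z)e^{-zH_j}-1\|&\le L^{-5}&&\hbox{for }|y|\le T.\label{loc2}
\end{align}
If the $h_{j,j+1}$ commute, then $A_j^1=A_j$ and we take $k=1$ instead.

We damp large $|y|$ and make the gates periodic:
\begin{gather*}
\chi(z)=\exp\left[-\frac1L\cos\frac{\pi(z-\beta/2)}{2\beta}\right],\\
B_j(z)=\sum_{m\in\mathbb Z}\chi(z+2imT)\,A_j^k(z+2imT).
\end{gather*}
In our strip $|\chi(z)|\le\exp(-e^{\pi|y|/2\beta}/4L)$. For $|y|\ge T$ this is smaller than any power of $L$, and it decays doubly exponentially. So (\ref{loc1}) and (\ref{loc2}) give, for $|y|\le T$,
\begin{equation}\label{gate}
\left\|e^{xH_{j+1}}B_j(z)e^{-xH_j}-\chi(z)\,e^{-iyH_{j+1}}e^{iyH_j}\right\|\le L^{-4}.
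\end{equation}
The function $B_j$ is analytic in a slightly wider strip and has period $2iT$. Thus $B_j(z)=\sum_{q\in\mathbb Z}B_{j,q}e^{-zaq}$, with absolute convergence, and each $B_{j,q}$ acts on $[j+1-k,j+1]$.

\subsection{The counter}

Regard $q_j$ as the energy added at step $j$, in units of $a$. Put $Q_j=q_1+\dots+q_{j-1}$ and
\[
\Omega_j=\{Q\in\mathbb Z:\ |aQ-ju|\le K_2\sqrt{L\ln L}\},
\]
where $K_2$ is a constant fixed below. Then $|\Omega_j|\le C\sqrt L(\ln L)^{3/2}$. Define an operator on the first $j$ sites by
\[
M_{j,Q}=\sum B_{j-1,q_{j-1}}\cdots B_{1,q_1},
\]
the sum running over paths with $Q_j=Q$ and $Q_i\in\Omega_i$ for $1<i<j$. Let $M^0_Q$ be the sum for $j=L$ without the restrictions $Q_i\in\Omega_i$.

Let ${\sf S}$ be the shift on $\ell^2(\mathbb Z)$, let $P_j$ project onto $\Omega_j$, and put
\[
{\cal B}_j=\sum_qe^{-xaq}\,e^{xH_{j+1}}B_{j,q}\,e^{-xH_j}\otimes{\sf S}^q .
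\]
After a Fourier transform, ${\cal B}_j$ is multiplication by the first operator in (\ref{gate}). Hence $\|{\cal B}_j\|\le1+L^{-4}$. Since
\[
e^{x(H_j-aQ)}M_{j,Q}=\av{Q|{\cal B}_{j-1}P_{j-1}\cdots P_2{\cal B}_1|0},
\]
we obtain
\begin{equation}\label{op}
\|e^{x(H_j-aQ)}M_{j,Q}\|\le2\qquad(0\le x\le\beta).
\end{equation}
The same bound holds for $M^0_Q$.

Put $\mu_{j,Q}=e^{-\beta aQ/2}\|M_{j,Q}\|_2$, the norm being taken on $j$ sites. Use (\ref{op}) with $2x=\beta+\theta$, and then (\ref{press}). For small $|\theta|$ this gives
\[
\mu_{j,Q}^2\le4Z_j(\beta+\theta)e^{\theta aQ}\le CZ_j(\beta)\,e^{\theta(aQ-ju)+C\theta^2L}.
\]
Take $|\theta|=\sqrt{\ln L/L}$, with sign opposite to that of $aQ-ju$, and sum the geometric series. For $K_2$ large enough,
\begin{equation}\label{tail}
\sum_{Q\notin\Omega_j}\mu_{j,Q}\le L^{-3}\sqrt{Z_j(\beta)},
\end{equation}
and likewise for $M_Q^0$.

\subsection{The filter keeps enough states}

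Set $x=\beta/2$. By (\ref{gate}), for $|y|\le T$,
\[
B_{L-1}(z)\cdots B_1(z)=e^{-\beta H/2}\left[\chi(z)^{L-1}e^{-iyH}+O(L^{-3})\right],
\]
with the error in operator norm. For $|y|\le\beta$ we have $\chi(z)^{L-1}\ge e^{-3}$. Parseval's identity therefore gives
\[
\sum_Qe^{-\beta aQ}\|M_Q^0\|_2^2=\frac1{2T}\int_{-T}^T\|B_{L-1}\cdots B_1\|_2^2\,dy\ge\frac{cZ}{\ln L}.
\]
By (\ref{tail}) and the bound on $|\Omega_L|$, some $Q\in\Omega_L$ has $e^{-\beta aQ}\|M^0_Q\|_2^2\ge4Z/L$. Fix it, and put $E=aQ$ and $M=M_{L,Q}$.

Sort the paths in $M_Q^0-M$ by the first $j$ at which they leave $\Omega_j$:
\[
e^{-\beta E/2}(M^0_Q-M)=\sum_{j=2}^{L-1}\sum_{Q'\notin\Omega_j}e^{-\beta H/2}\av{Q|{\cal B}_{L-1}\cdots{\cal B}_j|Q'}\,e^{\beta(H_j-aQ')/2}M_{j,Q'} .
\]
Replace ${\cal B}_{L-1}\cdots{\cal B}_j$ by multiplication by $\chi^{L-j}e^{-iyH}e^{iyH_j}$, which is within $2L^{-3}$ of it. The factors to its right, summed over $Q'$, form $(1-P_j){\cal B}_{j-1}P_{j-1}\cdots{\cal B}_1|0\rangle$, of norm at most 2. The replacement thus costs at most $4L^{-3}\sqrt Z$ in Hilbert--Schmidt norm for each $j$.

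After the replacement, the term $(j,Q')$ is an average over $y$ of
\[
e^{-iyH}\,\Gamma(\beta/2)\,e^{-\beta H_{[j+1,L]}/2}\,e^{iyH_j}\,e^{-\beta aQ'/2}M_{j,Q'}
\]
times numbers of modulus at most one. Here $\Gamma$ is the operator of (F1) for the cut after site $j$. The Hilbert--Schmidt norm of this term is at most $G\sqrt{Z_{L-j}(\beta)}\,\mu_{j,Q'}$. Summing with (\ref{tail}) and (\ref{press}), we get $e^{-\beta E/2}\|M^0_Q-M\|_2\le CL^{-2}\sqrt Z$. Hence
\begin{equation}\label{hs}
\|M\|_2^2\ge Ze^{\beta E}/L .
\end{equation}

\subsection{Defect and bond dimension}

Let $\rho=MM^\dagger/\|M\|_2^2$. Inequality (\ref{op}) at $x=0$, together with (\ref{hs}), gives
\[
S_\alpha(\rho)\ge S_\infty(\rho)\ge\ln Z+\beta E-\ln4L .
\]
At $x=\beta$ it gives $\tr\rho\,e^{\beta(H-E)}\le4Ze^{\beta E}/\|M\|_2^2\le4L$. By Jensen's inequality, $\beta\tr\rho H\le\beta E+\ln4L$. Therefore
\begin{equation}
\Delta_\alpha(\rho)\le2\ln4L .
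\end{equation}
To bound the Schmidt rank across the cut after site $j$, fix $Q_j$. The earlier gates act on $[1,j]$, and the later ones reach at most $k$ sites to the left of the cut. The rank is thus at most
\[
d^{2k}|\Omega_j|\le Cd^{2k}\sqrt L\,(\ln L)^{3/2}.
\]
Take the largest $L$ for which this bound does not exceed $D$, and apply (\ref{sub}).

\begin{theorem}\label{t4}
For every chain and all $D\ge2$,
\[
\frac c{D^2}\le\delta_\alpha(D)\le\frac C{D^\gamma},\qquad\gamma=\frac2{1+5\kappa\ln d},
\]
where $\kappa$ depends only on $\beta J$ and $\kappa\to0$ as $\beta J\to0$. If the $h_{j,j+1}$ commute, then $\delta_\alpha(D)\le C(\ln D)^4/D^2$ at every temperature.
\end{theorem}

\section{Conclusions}

For $1<\alpha\le\infty$ and chains with nonzero specific heat, we have shown the following.

\begin{itemize}
\item R\'enyi's unrestricted MaxEnt obeys the Helmholtz relation up to $\frac12\ln N+O(1)$.

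\item At bond dimension $D$ the relation fails by at least $\lfloor N/(C_0D^2)\rfloor$, whatever the ancillas and the optimization method. In the thermodynamic limit, an accuracy $\varepsilon$ in the free energy per site requires $D\ge c\,\varepsilon^{-1/2}$. For the BG entropy, $D=\varepsilon^{-o(1)}$ is enough.

\item The inverse-square law is exact for Ising-type chains, and exact up to logarithms for all commuting chains.

\item For every chain the defect per site lies between two powers of $D$, and the two exponents merge at high temperature. A bond dimension polynomial in $1/\varepsilon$ always suffices.
\end{itemize}

We have not determined the exact exponent for noncommuting chains at a fixed temperature. The states giving our upper bounds are not translation invariant, so for uniform matrix product states only the lower bound is claimed.

\appendix
\section{Proof of (\ref{anti})}

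A \emph{word} is a tensor product of single-site Weyl (generalized Pauli) unitaries. Words form an orthogonal operator basis and commute up to phases. For $0<|s|\le1$ let
\[
\nu_L=\max\,2^{-n_A-n_B}\left|\av{AB\,e^{-isH_L}}\right|,
\]
where $A$ is a word on the first $n_A$ sites, $B$ is a word on the last $n_B$ sites, and $0\le n_A,n_B\le L$. The expectation always has modulus at most one.

\emph{Bisection.} Split the chain into halves of lengths $L_1=\lfloor L/2\rfloor$ and $L_2=L-L_1$. By the factorial decay in (F1),
\[
\Gamma(\beta+is)=\sum_ic_i\,A_i'\otimes B_i',\qquad\sum_i|c_i|\,2^{l_i+l_i'}\le C,
\]
where $A_i',B_i'$ are words of lengths $l_i,l_i'$ adjacent to the cut. If $A$ and $B$ each stay within their half, the trace factorizes term by term. Otherwise $2^{-n_A-n_B}\le2^{-L/2}$. Using also (\ref{press}), we get a constant $C_1\ge1$ with
\begin{equation}\label{rec}
\nu_L\le\max\{C_1\nu_{L_1}\nu_{L_2},\,2^{-L/2}\}.
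\end{equation}

\emph{Initial scale.} Let $X$ be as in (\ref{spread}) and let $X'$ be an independent copy. Then $2<|X-X'|\le2K$ with probability at least $2c_0^2$. Since $|\av{e^{i\tau X}}|^2$ is the mean of $\cos\tau(X-X')$, there is $c_1>0$ with
\begin{equation}\label{char}
|\av{e^{i\tau X}}|\le1-c_1\qquad\hbox{for }\ \frac1{2K}\le|\tau|\le\frac1K .
\end{equation}
Choose constants $k_0,m,g$, in this order, so that
\[
2^{-k_0}\le\frac1{2C_1},\qquad(1-c_1)^m\le\frac1{6C_1},\qquad(m+1)\epsilon(g)\le\frac1{6C_1}.
\]
Put $\ell=\lceil m/(3K^2s^2)\rceil$. We claim that $C_1\nu_L\le\frac12$ for $\ell\le L<2\ell$, provided $|s|\le s_0$ for a small constant $s_0$.

Only words with $n_A+n_B\le k_0$ need be considered. Place $m$ intervals of length $L/m-O(1)$, separated by at least $g$ sites from one another and from the $k_0$ sites at each end. Discarding the $O(1)$ bonds outside them changes $e^{-isH_L}$ by $O(s)$, which is at most $1/(6C_1)$. By (F2) the remaining expectation factorizes, with error at most $1/(6C_1)$. For each interval, $s^2$ times its length lies in $[1/(4K^2),1/K^2]$. So (\ref{char}) bounds the product by $1/(6C_1)$, and the claim follows.

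\emph{Iteration.} For small $s_0$ we have $C_12^{-L/2}\le2^{-L/2\ell}$ whenever $L\ge\ell$. Induction with (\ref{rec}) then gives $C_1\nu_L\le2^{-L/2\ell}$ for all $L\ge\ell$. Hence $|\av{e^{-isH_N}}|\le2e^{-cs^2N}$ for all $N$ and $|s|\le s_0$. Esseen's inequality \cite{esseen} bounds the probability of any interval of length $1/s_0$ by an absolute constant times $s_0^{-1}\int_{-s_0}^{s_0}|\av{e^{-isH_N}}|\,ds$. This proves (\ref{anti}).

\section{Proof of (\ref{loc1}) and (\ref{loc2})}

Let $0\le x\le2\beta$, and take $G$ from (F1) with $R=2\beta$. If $O$ acts on $[j+1-k,j+1]$, then (F1) gives
\[
\|e^{xH_{j+1}}Oe^{-xH_{j+1}}\|\le G^2e^{2xJk}\|O\|,\qquad\|e^{xH_{j+1}}e^{-xH_j}\|\le G .
\]
Also $\|A_j^k(z)\|\le e^{2xJk}$. This proves (\ref{loc1}), in the wider strip, with the constant $G_1=G^3e^{8\beta J}$.

Put $\Phi_k(z)=e^{zH_{j+1}}[A_j^{k+1}(z)-A_j^k(z)]e^{-zH_j}$, which vanishes for $k\ge j$. On the line $x=2\beta$ we have $\|\Phi_k\|\le(2G_1)^{k+1}$.

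On the line $x=0$ we use the Lieb--Robinson argument \cite{lr}. Let $h(y)$ be $h_{j,j+1}$ evolved with $H_{[j+1-k,j]}$. Let $f_i(y)$ be the supremum of $\|[O,h(y)]\|$ over $\|O\|\le1$ supported on sites up to $i$. Then $f_j\le2J$, and for $i<j$ Duhamel's formula for the bond $(i,i+1)$ gives $f_i(y)\le2J|\int_0^yf_{i+1}|$. Hence
\[
\|[h_{j-k,j+1-k},h(y)]\|\le2J^2\,\frac{(2J|y|)^{k-1}}{(k-1)!}.
\]
Now $\partial_yA_j^k(iy)=-iA_j^k(iy)h(y)$. Two more uses of Duhamel's formula, first for $h(y)$ and then for $A_j^k$, give
\[
\|\Phi_k(iy)\|\le\frac{(2J|y|)^{k+1}}{(k+1)!}\le\left(\frac{2eJ|y|}{k+1}\right)^{k+1}.
\]

Fix $z_0=x_0+iy_0$ with $0\le x_0\le\beta$ and $|y_0|\le T$, where $T\ge\beta$. Apply the three-lines theorem to $\Phi_k(z)\exp[(k+1)(z-z_0)^2/\beta^2]$. With $v=|y-y_0|/\beta$ we have $|y|e^{-v^2}\le T(1+v)e^{-v^2}\le2T$. The bounds on the two lines are therefore
\[
\left(\frac{4e^5JT}{k+1}\right)^{k+1}\qquad\hbox{and}\qquad(2e^4G_1)^{k+1},
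\]
and the first carries weight at least $\frac12$. Put $G_2=8e^9G_1$. For $k\ge4G_2JT$ we obtain $\|\Phi_k(z_0)\|\le[G_2JT/(k+1)]^{(k+1)/2}$. Summing over $k'\ge k$,
\[
\|e^{z_0H_{j+1}}A_j^k(z_0)e^{-z_0H_j}-1\|\le(G_2JT/k)^{k/2}.
\]
Let $\kappa$ be the least number with $\kappa\ge4G_2\beta J$ and $\kappa\ln[\kappa/(G_2\beta J)]\ge10$. With $T=\beta\ln L$ and $k=\lceil\kappa\ln L\rceil$, the last bound is at most $L^{-5}$, which is (\ref{loc2}). Since $G_2$ stays bounded as $\beta J\to0$, $\kappa$ tends to zero in that limit.

\end{document}
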